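\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\Eh}[1]{\widehat{\mathbb{E}}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}

\title[A Short Proof for Pickands Constants]
{A Short Proof of the Formula for Pickands Constants of Max-Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:} Let $X$ be a stationary max-stable process with
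$\alpha$-Fr\'echet marginals and locally bounded paths. D\c{e}bicki and
Hashorva proved that its Pickands constant is the mean of
$\sup_t\Theta^\alpha(t)/\int\Theta^\alpha(t)\,dt$, where $\Theta$ is the
spectral tail process. We derive this formula from two pathwise inequalities
and the shift invariance of homogeneous expectations. The same estimate covers
the dissipative, conservative and mixed cases. It needs no ergodic theory, no
moving maxima representation and no c\`adl\`ag assumption. The positivity
criterion and the formulas involving random shape functions follow in a few
lines.
\end{quote}

{\bf Key Words:} Pickands constant; max-stable process; spectral tail process;
random shape function; tilt-shift formula.

{\bf AMS Classification:} Primary 60G70; secondary 60G10

\section{Introduction}

Let $\alpha>0$ and let $X(t),t\in\R$ be a max-stable process with marginal
distribution function $\exp(-x^{-\alpha})$, $x>0$. Throughout, $X$ is
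stationary and stochastically continuous, and its paths are locally bounded.
A non-negative process $Z$ is a {\it spectral process} of $X$ if
\begin{equation}\label{fidi}
-\ln\pk{X(t_j)\le x_j,\ 1\le j\le k}
=\E{\max_{1\le j\le k}Z^\alpha(t_j)/x_j^\alpha}
\end{equation}
for all $k\ge1$, $t_j\in\R$ and $x_j>0$. This is the distributional form of de
Haan's representation \cite{deHaan}, and it gives $\E{Z^\alpha(t)}=1$. As in
\cite{DH}, we work with jointly measurable and separable versions of $X$ and
$Z$. Probability spaces are taken complete.

Applying \eqref{fidi} along a separant common to $X$ and $Z$ gives
\[
\pk{\sup_{t\in[0,T]}X(t)\le x}=e^{-m(T)/x^\alpha},\qquad
m(T):=\E{\sup_{t\in[0,T]}Z^\alpha(t)}.
\]
So $m(T)$ is finite and is the same for all spectral processes of $X$.
Stationarity makes $m$ subadditive, and therefore the {\it Pickands constant}
\begin{equation}\label{defH}
\HH:=\lim_{T\to\infty}\frac{m(T)}{T}\in[0,m(1)]
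\end{equation}
exists. Write $\cS(f)=\int_\R f^\alpha(t)\,dt$ for measurable $f\ge0$.

For the log-normal $Z$ built from fractional Brownian motion, Dieker and Yakir
\cite{DY} removed the limit from \eqref{defH}: they expressed $\HH$ as the mean
ratio of the supremum of $Z$ to its integral. Further cases, and a lower bound
of the same form, were obtained in \cite{DEH,Htilt}. This left two questions.

{\bf Q1}: For which $Z$ is $\HH$ positive?

{\bf Q2}: Is there such a ratio formula for every $Z$?

D\c{e}bicki and Hashorva \cite[Section 2]{DH} answered both. Their proof splits
$X$ into a conservative and a dissipative part. The first is disposed of by
Samorodnitsky's theorems on stable processes \cite{Sam1,Sam2}. The second is
written as a mixed moving maximum by a theorem of Dombry and Kabluchko
\cite{DK}, and the limit is then computed by truncating the shape function.

The purpose of this note is to prove the same results directly. Let $R$ be the
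ratio of the supremum of $Z^\alpha$ over $\R$ to its integral over $\R$. On a
long interval we compare the supremum of $Z^\alpha$ with $R+\ve$ times its
integral. The excess is at most a sum of identically behaved local excesses,
one for each unit interval, and their common mean is small by dominated
convergence. It does not matter here whether $\cS(Z)$ is finite. This gives the
upper bound for $\HH$, and the lower bound takes one line. The only other
ingredient is the standard tilt-shift formula, which we prove as well.

The results are stated in Section 2. Section 3 compares the argument with
earlier ones and extends it to random fields. The proofs are in Section 4, and
the tilt-shift formula is in the Appendix.

\section{Main Results}

We write $\E{U;A}$ for the expectation of $U$ over the event $A$, and we use
the convention $0\cdot\infty=0$. Define the probability measure
$\widehat{\mathbb P}\{A\}=\E{Z^\alpha(0);A}$. The {\it spectral tail process}
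$\Theta$ is the process $Z/Z(0)$ under $\widehat{\mathbb P}$. When $Z$ is
c\`adl\`ag, this is the process $\Theta$ of \cite{DH}.

\begin{theo}\label{T1}
For $X$ and $Z$ as in the Introduction,
\begin{align}
\HH&=\E{Z^\alpha(0)\,\frac{\sup_{t\in\R}Z^\alpha(t)}{\cS(Z)};\
0<\cS(Z)<\infty}\label{main}\\
&=\Eh{\frac{\sup_{t\in\R}\Theta^\alpha(t)}{\cS(\Theta)};\
0<\cS(\Theta)<\infty}.\label{mainTheta}
\end{align}
Moreover, $\HH>0$ if and only if $\pk{0<\cS(Z)<\infty}>0$.
\end{theo}

\begin{remark}\label{R1}
The proof shows that $Z$ vanishes identically, almost surely, on
$\{\cS(Z)=0\}$. Under the usual normalisation $\pk{Z\equiv0}=0$, the criterion
thus reads $\pk{\cS(Z)<\infty}>0$, which is its form in \cite{DH}. That form
does need the normalisation, as noted in \cite[Section 2]{DHM}: if $Z^\alpha$
is constant in time and equals $0$ or $2$ with equal probability, then $\HH=0$.
\end{remark}

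A {\it random shape function} of $X$ is a non-negative, stochastically
continuous, jointly measurable and separable process $L$ such that, for some
$c>0$,
\begin{equation}\label{shape}
\E{\max_{1\le j\le k}b_jZ^\alpha(t_j)}
=c\int_\R\E{\max_{1\le j\le k}b_jL^\alpha(t_j-s)}ds
\end{equation}
for all $k\ge1$, $t_j\in\R$ and $b_j>0$. If $N$ is independent of $L$ and has a
density $p>0$, then \eqref{shape} says exactly that
\begin{equation}\label{Ztilde}
\widetilde Z(t)=(c/p(N))^{1/\alpha}L(t-N),\qquad t\in\R
\end{equation}
is a spectral process of $X$. By the formula for Poisson void probabilities, it
also says that $X$ has the finite-dimensional distributions of
$\max_iP_iL^{(i)}(t-T_i)$. Here the $(P_i,T_i)$ form a Poisson process with
intensity $c\,\alpha x^{-\alpha-1}dx\,dt$, marked by independent copies
$L^{(i)}$ of $L$. This is the dissipative Rosi\'nski, or mixed moving maxima,
representation.

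\begin{theo}\label{T2}
Suppose that $\pk{\cS(Z)<\infty}=1$. Then
$L=\Theta/\cS(\Theta)^{1/\alpha}$ is a random shape function of $X$, with
$c=1$. Furthermore, every random shape function $L$ of $X$ satisfies
\begin{equation}\label{HL}
\HH=\frac{\E{\sup_{t\in\R}L^\alpha(t)}}{\E{\cS(L)}}\in(0,\infty).
\end{equation}
\end{theo}

Theorems \ref{T1} and \ref{T2} together contain both theorems of
\cite[Section 2]{DH}. The c\`adl\`ag assumption made there for the statements
involving $\Theta$ is not needed.

\medskip
{\bf Example 1}. Take $\alpha=1$ and $Z(t)=\exp(B(t)-\sigma^2(t)/2)$, where $B$
is a continuous centered Gaussian process with stationary increments, $B(0)=0$
and variance function $\sigma^2$. The associated $X$ is stationary and has
continuous paths \cite{KSH}. Since $Z(0)=1$, we have
$\widehat{\mathbb P}=\mathbb P$ and $\Theta=Z$. Hence, whatever the growth of
$\sigma^2$,
\[
\HH=\E{\frac{\sup_{t\in\R}Z(t)}{\int_\R Z(t)\,dt};\
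\int_\R Z(t)\,dt<\infty}.
\]

\section{Discussions \& Extensions}

\subsection{Relation to earlier proofs}
The argument of \cite{DH} has five ingredients:
\begin{itemize}
\item[i)] the decomposition of $X$ into conservative and dissipative parts;
\item[ii)] the vanishing of $\HH$ for the conservative part, carried over from
stable processes \cite{Sam1,Sam2} by means of \cite{Kab,WS};
\item[iii)] the existence of a shape function for the dissipative part
\cite{DK};
\item[iv)] a truncation argument, adapted from \cite{Sam2}, for \eqref{HL};
\item[v)] the tilt-shift and inf-argmax formulas, which identify $L$.
\end{itemize}
The treatment of random fields in \cite{DHM} refers back to \cite{DH} for the
formula and to ii) for the zero case. Discrete parameter fields are studied in
\cite{Hext}. Shift representations and formulas for the candidate extremal
index are developed in \cite{Sou,Last,Hcl} within the theory of tail measures.
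These works offer direct constructions in place of iii), and we claim no
novelty for the Fubini computation that produces $L$ in Theorem \ref{T2}.

Of the five ingredients, only the tilt-shift formula is used below. The shape
function plays no part in the evaluation of the limit \eqref{defH}, and there
is no separate proof for the conservative case.

Several devices are borrowed. Multiplying by the integral of $Z^\alpha$,
dividing by it and shifting, as in our lower bound, is the idea of \cite{DY};
see also \cite{DEH,Htilt}. The inequality
$\max_kx_k\le y+\sum_k(x_k-y)_+$ behind the upper bound is classical
\cite{LR}. Comparing a maximum with $\ve$ times a sum is how the conservative
case is treated in \cite{Sam1} and \cite[Prop 4.1]{RS}, and these are the
closest precursors of our upper bound. What we add is the replacement of the
constant $\ve$ by the shift-invariant random variable $R+\ve$. With this choice
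the estimate is sharp for every $Z$. We are not aware of an earlier proof along
these lines.

\subsection{Random fields and lattice sums}
The proof does not use the order structure of $\R$, and it works with a lattice
sum in place of the integral. It therefore also gives the following result,
variants of which appear in \cite{DY,DHM}. Let $\lambda_0$ be Lebesgue measure
on $\R^d$. For $\eta>0$, let $\lambda_\eta$ put mass $\eta^d$ at each point of
$\eta\Z^d$. Set $\cS_\eta(Z)=\int Z^\alpha d\lambda_\eta$.

\begin{prop}\label{P1}
Let $X$ and $Z$ be as in the Introduction, but indexed by $\R^d$, and let
$\eta\ge0$. If $\eta>0$, assume that $Z\equiv0$ almost surely on
$\{\cS_\eta(Z)=0\}$. Then
\[
\lim_{T\to\infty}\frac1{T^d}\E{\sup_{t\in(0,T)^d}Z^\alpha(t)}
=\E{Z^\alpha(0)\frac{\sup_{t\in\R^d}Z^\alpha(t)}{\cS_\eta(Z)};\
0<\cS_\eta(Z)<\infty}.
\]
\end{prop}

\section{Proofs}

Put $Y=Z^\alpha$ and
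\[
M[a,b]=\sup_{t\in[a,b]}Y(t),\qquad S[a,b]=\int_a^bY(t)\,dt.
\]
Let $M$ and $S=\cS(Z)$ be the same quantities over $\R$. We interpret $1/S$ as
$0$ when $S\in\{0,\infty\}$, and we set
\[
R=M/S,\qquad \vartheta=\E{Y(0)R}.
\]
Then \eqref{main} states that $\HH=\vartheta$. By {\it shifting} we mean an
application of Lemma \ref{shift}: a functional of $Y$ that is homogeneous of
degree one keeps its mean when $Y$ is replaced by $Y(h+\cdot)$. This
replacement leaves $M$, $S$ and $R$ unchanged.

\medskip
\textsc{Proof of Theorem} \ref{T1}.

\underline{Step 1} (null paths): By shifting, $\E{Y(t);S=0}$ does not depend on
$t$. Its integral over $t\in\R$ is $\E{S;S=0}=0$, so it is zero for every $t$.
By separability,
\begin{equation}\label{null}
M=0\quad\text{almost surely on }\{S=0\}.
\end{equation}

\underline{Step 2} (lower bound): Let $T>2a>0$. Since $S[0,T]/S\le1$, Fubini's
theorem and shifting give
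\begin{align*}
m(T)\ge\int_0^T\E{Y(t)\frac{M[0,T]}{S}}dt
&\ge\int_a^{T-a}\E{Y(t)\frac{M[t-a,t+a]}{S}}dt\\
&=(T-2a)\,\E{Y(0)\frac{M[-a,a]}{S}}.
\end{align*}
Divide by $T$ and let $T\to\infty$. Then let $a\to\infty$. Monotone convergence
yields $\HH\ge\vartheta$; in particular $\vartheta<\infty$.

\underline{Step 3} (upper bound): Fix $\ve>0$ and put $\rho=R+\ve$. Then
\begin{equation}\label{cover}
\rho S\ge M\quad\text{almost surely}.
\end{equation}
Indeed, $RS=M$ if $0<S<\infty$, $\ve S=\infty$ if $S=\infty$, and \eqref{null}
applies if $S=0$. For $a>0$ and $k\in\Z$ let
\[
\Delta_k=\bigl(M[k,k+1]-\rho\,S[k-a,k+a]\bigr)_+ .
\]
For $0\le k<n$ we have $M[k,k+1]\le\rho\,S[-a,n+a]+\Delta_k$, and so
\begin{equation}\label{key}
M[0,n]\le\rho\,S[-a,n+a]+\sum_{k=0}^{n-1}\Delta_k.
\end{equation}
By shifting, $\E{\rho Y(t)}=\vartheta+\ve$ for all $t$ and
$\E{\Delta_k}=\E{\Delta_0}$ for all $k$. Taking expectations in \eqref{key}
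gives $m(n)\le(n+2a)(\vartheta+\ve)+n\,\E{\Delta_0}$, whence
\[
\HH\le\vartheta+\ve+\E{\bigl(M[0,1]-\rho\,S[-a,a]\bigr)_+}.
\]
The last integrand is at most $M[0,1]$, which is integrable. By \eqref{cover}
it tends to $0$ almost surely as $a\to\infty$. Dominated convergence gives
$\HH\le\vartheta+\ve$, and \eqref{main} follows as $\ve\downarrow0$.

\underline{Step 4} (the remaining claims): Multiplying $Z$ by a positive factor
changes neither $R$ nor the event $\{0<S<\infty\}$. So \eqref{mainTheta} is
\eqref{main} written in terms of $\widehat{\mathbb P}$. Finally,
\[
\E{M;\ 0<S<\infty}=\E{RS}=\int_\R\E{Y(t)R}dt=\int_\R\HH\,dt .
\]
Since $M>0$ whenever $S>0$, we conclude that $\HH=0$ if and only if
$\pk{0<S<\infty}=0$. \QED

\medskip
\textsc{Proof of Theorem} \ref{T2}.
By the hypothesis and \eqref{null}, $0<S<\infty$ holds
$\widehat{\mathbb P}$-almost surely. Thus
$L=\Theta/\cS(\Theta)^{1/\alpha}=Z/S^{1/\alpha}$ is well defined, and it
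inherits joint measurability and separability from $Z$. It inherits stochastic
continuity as well, because $\widehat{\mathbb P}\ll\mathbb P$ and, by
\eqref{fidi},
\[
\E{|Y(t)-Y(s)|}=-2\ln\pk{X(t)\le1,X(s)\le1}-2\to0,\qquad t\to s.
\]
Let $G(f)=\max_jb_jf(t_j)$. Shifting by $s$ and using Fubini's theorem,
\begin{align*}
\int_\R\Eh{G(L^\alpha(\cdot-s))}ds
&=\int_\R\E{Y(0)\frac{G(Y(\cdot-s))}{S}}ds\\
&=\int_\R\E{Y(s)\frac{G(Y)}{S}}ds=\E{G(Y);\ 0<S<\infty}.
\end{align*}
By the hypothesis and \eqref{null}, the last term equals $\E{G(Y)}$. This is
\eqref{shape} with $c=1$.

Now let $L$ be any random shape function, and let $\widetilde Z$ be given by
\eqref{Ztilde}. Every countable dense set is a separant of a separable,
stochastically continuous process \cite[Ch.~II, Thm 2.2]{Doob}. Conditioning on
$N$ therefore shows that $\mathbb Q$ is a separant of the jointly measurable
spectral process $\widetilde Z$. Apply \eqref{main} to $\widetilde Z$. Its
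ratio $R$ is the same as that of $L$, so integrating out $N$ gives
\begin{align*}
\HH&=c\,\E{\int_\R L^\alpha(-s)\,ds\;
\frac{\sup_tL^\alpha(t)}{\cS(L)};\ 0<\cS(L)<\infty}\\
&=c\,\E{\sup_tL^\alpha(t);\ 0<\cS(L)<\infty}.
\end{align*}
Taking $k=1$ in \eqref{shape} gives $c\,\E{\cS(L)}=1$. Hence $\cS(L)$ is almost
surely finite, and it is positive with positive probability. By \eqref{null}
for $\widetilde Z$, the event $\{\cS(L)=0\}$ contributes nothing to
$\E{\sup_tL^\alpha(t)}$. This proves \eqref{HL}. \QED

\medskip
\textsc{Proof of Proposition} \ref{P1}.
Let $M(A)=\sup_AY$ and $S(A)=\int_AY\,d\lambda_\eta$, and define
$M,S,R,\vartheta,\rho$ from these as before. Put $Q_a=(-a,a)^d$ and
$m(T)=\E{M((0,T)^d)}$. Let $\ell=\eta$ if $\eta>0$ and $\ell=1$ otherwise.

The proof of Lemma \ref{shift} applies with open cubes in place of intervals.
It also covers lattice sums, which depend on countably many coordinates. We
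shift only by points of the support of $\lambda_\eta$, so $S$ is unchanged.
Relation \eqref{null} follows from Step 1 if $\eta=0$ and is assumed if
$\eta>0$. Step 2 becomes
\[
m(T)\ge\lambda_\eta\bigl((a,T-a)^d\bigr)\,\E{Y(0)M(Q_a)/S}.
\]
In Step 3, cover $(0,n\ell)^d$ by the cubes $\ell k+Q_\ell$,
$k\in\{0,\ldots,n\}^d$, to obtain
\[
m(n\ell)\le\lambda_\eta\bigl((-a,n\ell+a)^d\bigr)(\vartheta+\ve)
+(n+1)^d\,\E{\bigl(M(Q_\ell)-\rho\,S(Q_a)\bigr)_+}.
\]
Divide by $T^d$ and $(n\ell)^d$, respectively, and pass to the limit as before.
Since $m$ is non-decreasing, $m(T)/T^d\to\vartheta$. \QED

\section{Appendix: Tilt-shift formula}

The following lemma is known; see \cite{MSS,DM,Htilt}, and \cite{Hsh} for
integral functionals of processes that need not be c\`adl\`ag. We prove it so
that the note is self-contained. Part i) of the proof is the usual uniqueness
argument for exponent measures. Part ii) uses the familiar device of computing
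an integral by random sampling.

\begin{lem}\label{shift}
Let $\xi(f)$ be a list of $k$ quantities of the form $f(t)$, $\sup_If$ or
$\int_If$, where $t\in\R$ and each $I$ is a compact interval or $\R$. Let
$\phi:[0,\infty]^k\to[0,\infty]$ be Borel, with $\phi(cx)=c\phi(x)$ for all
$c\ge0$. Then $F=\phi\circ\xi$ satisfies
\[
\E{F(Y(h+\cdot))}=\E{F(Y)},\qquad h\in\R .
\]
\end{lem}

\textsc{Proof of Lemma} \ref{shift}. Fix $h$ and write $Y'=Y(h+\cdot)$.

i) Given a sequence $(t_j)$, put $V=(Y(t_j))_{j\ge1}$ and
$V'=(Y'(t_j))_{j\ge1}$. We claim that $\E{G(V)}=\E{G(V')}$ for every Borel
$G:[0,\infty)^{\mathbb N}\to[0,\infty]$ with $G(cv)=cG(v)$, $c\ge0$. On
$E=[0,\infty)^{\mathbb N}\setminus\{0\}$ define
\[
\nu(A)=\int_0^\infty\pk{V/r\in A}dr,
\]
and define $\nu'$ from $V'$ in the same way. Then $\nu\{G>1\}=\E{G(V)}$ and
$\nu'\{G>1\}=\E{G(V')}$, so it suffices to show that $\nu=\nu'$.

Take for $G$ a finite maximum of terms $v_j/x_j$. By \eqref{fidi} and
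stationarity, $\nu$ and $\nu'$ give the same finite mass to every finite union
of sets $\{v_j>x\}$, $x>0$. By inclusion--exclusion they agree on the finite
intersections of such sets. These intersections form a $\pi$-system that
generates the Borel $\sigma$-field of $E$, and countably many of them cover
$E$. Hence $\nu=\nu'$.

ii) By separability, the suprema of $Y$ and $Y'$ over $I$ are almost surely
equal to their suprema over one and the same countable subset of $I$.

Next let $I$ be compact, so that $Y$ and $Y'$ are almost surely integrable on
$I$. Let $U_1,U_2,\ldots$ be independent, uniform on $I$ and independent of
$Y$. Apply the strong law of large numbers conditionally on $Y$, and then
Fubini's theorem. This yields a deterministic sequence $u_j\in I$ such that,
almost surely,
\[
\int_If=\limsup_{n\to\infty}\frac{|I|}{n}\sum_{j=1}^nf(u_j)
\qquad\text{for }f=Y\text{ and for }f=Y'.
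\]
The integral over $\R$ is the supremum of the integrals over $[-n,n]$.

Each of these expressions is a homogeneous Borel function of countably many
coordinates. So there are a sequence $(t_j)$ and a function $G$ as in i) with
$F(Y)=G(V)$ and $F(Y')=G(V')$ almost surely. The lemma now follows from i).
\QED

\end{document}
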